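# On the size of chaos: sharp correlation bounds and the hard-sphere Kac model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For mean field systems with a bounded collision operator, Paul, Pulvirenti and Simonella bounded the correlation error of order $j$ by $(Ce^{Ct}j^2/N)^{j/2}$. We replace $j^2/N$ by $j/N$, which is optimal. We then treat the Kac model of hard spheres, whose collision operator is unbounded. For data with a Gaussian moment we obtain the bound $(Cj/N)^{j/2}$ for all $j\le N$, uniformly in time. Hence the $j$-marginals converge in total variation at the optimal rate $j^2/N$, uniformly in time. For the quantum mean field, the optimal rate for the marginals turns out to be $j/N$.

## 1. Introduction

A kinetic equation describes a system of $N$ particles as long as small groups of particles stay nearly independent. We study the quantitative form of this statement for the models of [PPS].

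- *Kac model.* Each pair of velocities $v,v_*\in\mathbb R^3$ collides at rate $\mathcal B(v-v_*)/N$ and becomes
$$v'=\tfrac12(v+v_*+|v-v_*|\sigma),\qquad v_*'=v+v_*-v',$$
with $\sigma$ a random unit vector. The limit is the homogeneous Boltzmann equation. For *hard spheres*, $\mathcal B(v-v_*)=|v-v_*|$ and $\sigma$ is uniform.
- *Soft spheres model.* The particles also move in space and collide at a distance. The limit is the Povzner equation.
- *Quantum mean field model.* The Hamiltonian is $\sum_ih_i+N^{-1}\sum_{i<r}w_{ir}$. The limit is the Hartree equation.

Let $F_j$ be the $j$-particle marginal and $F$ the solution of the kinetic equation. The *correlation error* of order $j$ is
$$E_j=\sum_{K\subset J}(-1)^{|K|}F^{\otimes K}F_{J\setminus K},\qquad J=\{1,\dots,j\}.$$
The main theorem of [PPS] propagates the bound
$$\|E_j(t)\|\le (Ce^{Ct})^j\,(j/\sqrt N)^j \tag{1.1}$$
when the collision operator is bounded. This bound is empty for $j\ge\sqrt N$, deteriorates with time, and excludes hard spheres, a case explicitly left aside in [PPS].

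A heuristic count suggests the correct size. The cheapest way to correlate $j$ particles is to let them collide in pairs. There are about $j^{j/2}$ pairings, each of probability about $N^{-j/2}$, so one expects $(j/N)^{j/2}$. We prove this bound for all the bounded models. For hard spheres we prove it with a constant independent of time.

The hard-sphere proof rests on three observations.

1. The error $E_{j+1}$ has zero integral in each variable. On such measures the hard-sphere collision operator is *bounded* in Gaussian-weighted total variation.
2. In a suitable norm, the remaining terms of the equation for $E_j$ are dissipative, integrable in time, or small. This will give the sharp bound up to times of order a power of $N/j$.
3. At any time the system can be restarted from its current configuration, which is chaotic around a truncated empirical measure. The Boltzmann flow forgets this measure, apart from its conserved quantities, in a time of order $\log(N/j)$.

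Section 2 contains the setting, the two main theorems and the correlation equations. The theorems are proved in Sections 3 and 4. Section 5 gives lower bounds, the quantum result and a comparison with the literature. The correlation equations are derived in the Appendix.

## 2. Abstract model and main results

### 2.1. The model

We use the setting of [PPS, §2.1], allowing also measures in place of densities. The $j$-particle space consists of finite signed measures with the total variation norm, or of trace-class operators with the trace norm. Both norms are written $\|\cdot\|$. We denote by $\ell_i$ the integral, or partial trace, over slot $i$, and by $g_{(i)}$ a one-particle element $g$ placed in slot $i$. Throughout, $N\ge2$.

The symmetric state $F^N$ and the one-particle state $F$ solve
$$\partial_tF^N=K_0^NF^N+\frac1N\sum_{i<r}V_{ir}F^N,\qquad \partial_tF=K_0F+Q(F,F),$$
where $Q(f,g)=\ell_2V(f\otimes g)$. The free part $K_0^j=\sum_{i\le j}(K_0)_i$ generates a semigroup of isometries, and $\ell K_0=0$. The two-body operator $V$ commutes with the exchange of slots, and $\ell_1\ell_2V=0$. Both flows preserve positivity and normalization. We consider two cases.

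**Bounded case.** All the $V_{ir}$ have norm at most a constant $\|V\|$, as in [PPS].

**Hard spheres.** Here $K_0=0$ and, with $d\sigma$ the uniform probability on $S^2$,
$$\langle VH,\varphi\rangle=\iint|v-v_*|\,\big(\varphi(v',v_*')-\varphi(v,v_*)\big)\,d\sigma\,H(dv\,dv_*).$$
We take for $F(t)$ the unique solution conserving mass, momentum and energy [LM].

With $P=1-F\ell$, the correlation errors satisfy
$$E_j=P^{\otimes j}F_j,\qquad \ell_iE_j=0,\qquad F_j=\sum_{K\subset J}F^{\otimes K}E_{J\setminus K},\qquad \|E_j\|\le2^j. \tag{2.1}$$
Here $E_K$ is $E_{|K|}$ placed in the slots $K$. We set $E_0=1$ and $E_{-1}=E_{N+1}=0$.

### 2.2. Main results

**Theorem 2.1 (bounded case).** *Let $\omega\in[1,2]$ and $A_0\ge1$, and let $(n_j)$ be one of the two sequences $(j/2)$, $(\lceil j/2\rceil)$. If the bound*
$$\|E_j(t)\|\le 2^j\Big(A_0\,e^{42\|V\|t}\,\frac{j^\omega}{N}\Big)^{n_j},\qquad j=1,\dots,N,$$
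*holds at $t=0$, then it holds for all $t\ge0$.*

The choice $\omega=2$, $n_j=j/2$ recovers (1.1). For factorized data we may take $\omega=A_0=1$ and $n_j=\lceil j/2\rceil$.

For a measure $H$ on $\mathbb R^{3k}$, put $\|H\|_a=\int e^{a\sum_i|v_i|^2}d|H|$. Given $a>0$ and $M,\Gamma\ge1$, we say that the data $(F^N(0),F(0))$ belong to $\mathcal D(a,M,\Gamma)$ if
$$\|F(0)\|_a\le M,\qquad \operatorname{Var}F(0)\ge \frac1M,\qquad \|E_k(0)\|_a\le\Gamma M^k\Big(\frac kN\Big)^{k/2}\quad(1\le k\le N).$$
Here $\operatorname{Var}F=\langle F,|v|^2\rangle-|\langle F,v\rangle|^2$. The last condition is automatic for factorized data.

**Theorem 2.2 (hard spheres).** *There are $b>0$ and $C$, depending only on $a$ and $M$, such that for all data in $\mathcal D(a,M,\Gamma)$,*
$$\sup_{t\ge0}\|E_j(t)\|_b\le\Gamma\,C^j\Big(\frac jN\Big)^{j/2},\qquad j=1,\dots,N. \tag{2.2}$$
*Moreover,*
$$\sup_{t\ge0}\|E_1(t)\|_b\le C\Big(\|E_1(0)\|_a+\frac\Gamma N\Big). \tag{2.3}$$

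**Corollary 2.3.** *For hard spheres, let $F^N(0)=F(0)^{\otimes N}$, where $F(0)$ is not a Dirac mass and $\|F(0)\|_a<\infty$ for some $a>0$. Then, with $C$ depending only on $F(0)$,*
$$\sup_{t\ge0}\|F_j(t)-F(t)^{\otimes j}\|\le C\,\frac{j^2}N,\qquad j=1,\dots,N.$$

*Proof.* By (2.1), Theorem 2.2 and $\binom jk\le(ej/k)^k$, the left side is at most
$$\frac{Cj}N+\sum_{k\ge2}\Big(\frac{eCj}{\sqrt N}\Big)^k.$$
This suffices if $eCj\le\sqrt N/2$. Otherwise use the trivial bound $2$. ∎

**Remark 2.4.** No regularity of $F(0)$ is required, but the Gaussian moment is essential to our proof. Uniformity in time is claimed for hard spheres only.

### 2.3. The correlation equations

Let $\alpha_j=1-j/N$, $J^i=J\setminus\{i\}$, $J^{ir}=J\setminus\{i,r\}$, and
$$L_gh=Q(g,h)+Q(h,g),\qquad W=(P\otimes P)V=(1-F_{(1)}\ell_1-F_{(2)}\ell_2)V.$$
The correlation equations of [PPS] can be arranged as
$$\begin{aligned}\partial_tE_j={}&K_0^jE_j+\alpha_j\sum_{i\le j}\Big((L_F)_iE_j+\ell_{j+1}V_{i,j+1}E_{j+1}\Big)-\frac jN\sum_{i\le j}Q(F,F)_{(i)}E_{J^i}\\&+\frac1N\sum_{i<r\le j}W_{ir}\Big(E_j+F_{(i)}E_{J^i}+F_{(r)}E_{J^r}+F_{(i)}F_{(r)}E_{J^{ir}}\Big).\end{aligned}\tag{2.4}$$

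## 3. Proof of Theorem 2.1

Put $x_j=\|E_j\|$. Since $\|L_F\|\le2\|V\|$ and $\|W_{ir}\|\le3\|V\|$, Duhamel's formula for (2.4) gives
$$x_j(t)\le x_j(0)+j\|V\|\int_0^t\Big[\frac72x_j+x_{j+1}+\frac jN\Big(4x_{j-1}+\frac32x_{j-2}\Big)\Big]ds. \tag{3.1}$$
Fix $A>A_0$ and define barriers $B_{-1}=0$, $B_0=1$ and
$$B_j=2^j\varepsilon_j^{n_j},\qquad \varepsilon_j(t)=Ae^{42\|V\|t}j^\omega/N.$$
Initially $x_j<B_j$ for all $j\ge1$. Suppose there is a first time $t_*$ at which $x_j=B_j$ for some $1\le j\le N$.

Since $x_j\le2^j$, for this index we have $j/N\le\varepsilon_j\le1$ on $[0,t_*]$. Using $n_j\le n_{j+1}\le j$ and $n_{j-i}+1\ge n_j$ for $i=1,2$, we find on this interval
$$B_{j+1}\le2(1+1/j)^{2j}B_j\le2e^2B_j,\qquad \frac jNB_{j-i}\le2^{-i}B_j.$$
The bracket in (3.1) is therefore at most $(\frac72+2e^2+2+\frac38)B_j\le21B_j$. Since $\dot B_j\ge21j\|V\|B_j$,
$$x_j(t_*)\le x_j(0)+B_j(t_*)-B_j(0)<B_j(t_*),$$
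a contradiction. Let $A\downarrow A_0$. ∎

We refer to this reasoning as the *first contact argument*.

## 4. Proof of Theorem 2.2

"For small $b$" means for every $b\in(0,b_0(a,M)]$. The positive constants $C,c,\lambda$ may change from line to line. They depend on $a,M,b$, and never on $N,j,k,t,\Gamma$.

Let $\mu$ be the Maxwellian with the mass, momentum and energy of $F(0)$, and let $L=L_\mu$. Let $\Pi h$ be the element of $\mu\cdot\operatorname{span}(1,v,|v|^2)$ with the same mass, momentum and energy as $h$. Then $\Pi L=L\Pi=0$. We use three published results on hard spheres.

- **(A)** [Sz]; see also [No]. If $F(0)$ has a third moment and $F^N(0)=F(0)^{\otimes N}$, then $F_1(t)\to F(t)$ weakly as $N\to\infty$, for each $t$.
- **(B)** [LM]. For every probability measure $F(0)$ of finite energy which is not a Dirac mass, $\|F(t)-\mu\|\le Ce^{-\lambda t}$. The constants depend only on the momentum and energy.
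- **(C)** [GMM, §4], applied to functions of $v$ alone; see also [Mo]. For functions $h$,
$$\|e^{tL}(1-\Pi)h\|_{L^1}\le Ce^{-\lambda t}\int(1+|v|^3)|h|\,dv.$$

In $\mathcal D(a,M,\Gamma)$, the mean and temperature of $\mu$ range over a compact subset of $\mathbb R^3\times(0,\infty)$. By translation and scaling, the constants in (B) and (C) are uniform there.

### 4.1. Gaussian moments

Let $m=e^{b|v|^2}$, $m_*=m(v_*)$ and $y=|v|^2+|v_*|^2$. Under $d\sigma$, the variable
$$|v'|^2=\tfrac y2+\tfrac12|v-v_*|(v+v_*)\cdot\sigma$$
is uniform on a subinterval of $[0,y]$ centred at $y/2$. By convexity, $\int m(v')d\sigma\le(e^{by}-1)/(by)$. Since $|v-v_*|\le\sqrt{2y}$,
$$|v-v_*|\int m(v')\,d\sigma\le\sqrt{2/b}\,\min\{1,(by)^{-1/2}\}\,m\,m_*. \tag{4.1}$$
Angular averaging of this kind underlies Bobylev's propagation of Gaussian moments for the Boltzmann equation [Bo]. We need a version for all marginals of the particle system.

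**Lemma 4.1.** *There are $a_1\in(0,a/2]$ and $R\ge2$, depending only on $a,M$, such that for all $t\ge0$ and $k\le N$,*
$$\|F_k(t)\|_{a_1}\le\Gamma R^k,\qquad \|F(t)\|_{a_1}\le R,\qquad \|E_k(t)\|_{a_1}\le\Gamma(2R)^k.$$

*Proof.* By (2.1), $\|F_k(0)\|_a\le\Gamma(2M)^k$. The energy $\mathcal E=\sum_{i\le N}|v_i|^2$ is conserved. Define $\kappa$ by $e^{a\kappa/2}=2M$. For $a_1\le a/2$,
$$\mathbb E[e^{a_1\mathcal E};\mathcal E>\kappa N]\le e^{-a\kappa N/2}\,\Gamma(2M)^N=\Gamma. \tag{4.2}$$

Multiply all velocities by $\sqrt{a_1}$, which only changes the unit of time. The weight becomes $m=e^{|v|^2}$, and it remains to bound
$$u_k(t)=\mathbb E\big[m(v_1)\cdots m(v_k);\ \mathcal E\le a_1\kappa N\big].$$
The jump rates are bounded on this event. For every $\epsilon>0$ there is $C_\epsilon$ such that
$$\sqrt2\min\{1,|v_*|^{-1}\}\,m_*+|v_*|\le2+\epsilon m_*+C_\epsilon|v_*|^2.$$
Indeed, the three terms on the right cover small, large and intermediate $|v_*|$ respectively. Combine this with (4.1), with $|v-v_*|\ge|v|-|v_*|$, and with $|v|m\ge4m-c_0$, where $c_0=4e^{16}$. We get
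$$|v-v_*|\int(m(v')-m)\,d\sigma\le c_0-2m+\epsilon mm_*+C_\epsilon m|v_*|^2.$$
Collisions among the first $k$ particles preserve $m(v_1)\cdots m(v_k)$. Hence
$$\dot u_k\le k\alpha_k(c_0u_{k-1}-2u_k+\epsilon u_{k+1})+kC_\epsilon a_1\kappa\,u_k.$$

Take $R_0=4c_0$ and $\epsilon=1/(4R_0)$. Then choose $a_1$ so small that $C_\epsilon a_1\kappa\le\frac12$, $a_1\kappa\le1$ and $(2M)^{a_1/a}\le2$. For $1\le k\le N/2$,
$$\dot u_k\le k\alpha_k(c_0u_{k-1}-u_k+\epsilon u_{k+1}),$$
and $u_k(0)\le\Gamma2^k$ by Jensen's inequality. Also $u_0\le1$, and $u_k\le e^N<R_0^k$ for $k>N/2$. At a first time when $u_k=\Gamma R_0^k$ for some $k\ge1$, we would have $\dot u_k\le-\frac12k\alpha_ku_k<0$, which is impossible. Together with (4.2), this proves the first bound with $R=2R_0$.

For the second bound, apply the first to factorized data, with $\Gamma=k=1$, and use (A) and lower semicontinuity. The third follows from the definition of $E_k$. ∎

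By (B) and Lemma 4.1, $\|\mu\|_{a_1}\le R$. The Cauchy–Schwarz inequality and $V(\mu\otimes\mu)=0$ then give, for small $b$,
$$\|F(t)-\mu\|_{2b}+\|V(F(t)\otimes F(t))\|_b\le Ce^{-\lambda t}. \tag{4.3}$$

### 4.2. A closed system of inequalities

**Lemma 4.2.** *Let $H$ be a measure in any number of velocities, with $\|H\|_{2b}<\infty$. Then:*

*(a) $\|V_{ir}H\|_b\le2\|(|v_i|+|v_r|)H\|_b$;*

*(b) if $\ell_rH=0$, then $\|\ell_rV_{ir}H\|_b\le C\|H\|_b$.*

*Proof.* Part (a) follows from conservation of energy. For (b), take a test function $\varphi$ independent of $v_r$ and bounded by the Gaussian weight of the other variables. Since $\langle H,|v_i|\varphi\rangle=0$,
$$\langle\ell_rV_{ir}H,\varphi\rangle=\Big\langle H,\ |v_i-v_r|\int\varphi(\dots,v_i',\dots)\,d\sigma-\big(|v_i-v_r|-|v_i|\big)\varphi\Big\rangle.$$
Use (4.1) on the first term and $\big||v_i-v_r|-|v_i|\big|\le|v_r|\le Ce^{b|v_r|^2}$ on the second. ∎

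We next construct a norm in which $e^{tL}$ contracts in every slot. For one particle this is the dissipative norm technique used in [GMM]. We write it in a form that passes to tensor products.

Write $L=-\nu+\mathcal G$, where $\nu(v)=\int|v-v_*|\mu(dv_*)\ge c(1+|v|)$. By (4.1), $\mathcal G$ is bounded for $\|\cdot\|_b$. Thus $e^{tL}$ is a strongly continuous semigroup on the measures of finite norm, and its Dyson series shows that it is given by a kernel.

The range of $\mathcal G$ consists of absolutely continuous measures, because $\mu$ has a density and, for fixed $v,\sigma$, the map $v_*\mapsto v'$ has nonzero Jacobian almost everywhere. We can therefore apply (C) in
$$e^{tL}h=e^{-t\nu}h+\int_0^te^{(t-s)L}\mathcal Ge^{-s\nu}h\,ds.$$
This gives $\|e^{tL}(1-\Pi)h\|\le Ce^{-\lambda t}\|h\|_b$ for measures $h$. For $h$ in the dense domain of $\nu$, the measure $h_t=e^{tL}h$ also satisfies
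$$\tfrac{d^+}{dt}\|h_t\|_b\le-\|\nu h_t\|_b+C\|h_t\|_b\le-\|h_t\|_b+C_1\|h_t\|. \tag{4.4}$$
Combining these two facts, for small $b$,
$$\|e^{tL}(1-\Pi)h\|_b\le Ce^{-\lambda t}\|h\|_b. \tag{4.5}$$

Equip $I=\{-2,-1\}\cup[0,\infty)$ with the measure $\varrho=\delta_{-2}+\delta_{-1}+C_1\,ds$, and set
$$\Lambda_{-2}=\Pi,\qquad\Lambda_{-1}=1-\Pi,\qquad\Lambda_s=e^{sL}(1-\Pi)\quad(s\ge0).$$
With $\Lambda_{\mathbf s}=\Lambda_{s_1}\otimes\dots\otimes\Lambda_{s_k}$, define
$$|||H|||=\int_{I^k}\|\Lambda_{\mathbf s}H\|_b\,\varrho^{\otimes k}(d\mathbf s).$$
For any slot $i$, any function $\psi\ge0$ and $b'\in\{b,2b\}$,
$$\|\psi H\|_b\le\int\|\psi\,(\Lambda_s)_iH\|_b\,\varrho(ds),\qquad\int\|(\Lambda_s)_iH\|_{b'}\,\varrho(ds)\le C\|H\|_{b'}. \tag{4.6}$$
These follow from $\Lambda_{-2}+\Lambda_{-1}=1$ and from (4.5), respectively. In particular, $\|H\|_b\le|||H|||\le C^k\|H\|_b$.

**Lemma 4.3.** *For every slot $i$ and $t\ge0$, $|||e^{tL_i}H|||\le|||H|||$.*

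*Proof.* For one particle, put $h_s=e^{sL}(1-\Pi)h$. By (4.4) and density,
$$|||e^{tL}h|||-|||h|||=\|h_t\|_b-\|h_0\|_b-C_1\int_0^t\|h_s\|_b\,ds\le0.$$
In general, fix the $s_l$ with $l\ne i$ and apply the corresponding $\Lambda_{s_l}$ to $H$. Disintegrate the result over the other velocities $\mathbf y$, as $H'=\int h_{\mathbf y}\otimes\delta_{\mathbf y}\,\pi(d\mathbf y)$ with $\pi\ge0$. For every kernel operator $T$,
$$\|T_iH'\|_b=\int\|Th_{\mathbf y}\|_b\,e^{b|\mathbf y|^2}\pi(d\mathbf y).$$
Apply the one-particle inequality to each $h_{\mathbf y}$ and integrate. ∎

For $1\le k\le N$ define
$$x_k=|||E_k|||/\Gamma,\qquad\hat x_k=x_k^{1-1/(2k)},$$
and put $x_0=\hat x_0=1$, $x_{-1}=x_{N+1}=0$. By Lemma 4.1 and the hypothesis, there is $R_1\ge1$ such that
$$x_k(t)\le R_1^k,\qquad x_k(0)\le R_1^k(k/N)^{k/2}. \tag{4.7}$$

**Proposition 4.4.** *For small $b$ and $1\le k\le N$,*
$$x_k(t)\le x_k(0)+C_2k\int_0^t\Big[x_{k+1}+e^{-\lambda s}\Big(x_k+\frac kNx_{k-2}\Big)+\frac kN(\hat x_k+\hat x_{k-1})\Big]ds. \tag{4.8}$$

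*Proof.* Take $4b\le a_1$. By Lemmas 4.1 and 4.2(a), $E_k$ is $C^1$ in time for $\|\cdot\|_{2b}$. We may therefore apply Duhamel's formula to (2.4) with the semigroup $\exp(\alpha_kt\sum_iL_i)$, which is a contraction by Lemma 4.3.

Let $S=\sum_{i\le k}(1+|v_i|)$ and
$$y_k=\int\|S\,\Lambda_{\mathbf s}E_k\|_b\,\varrho^{\otimes k}(d\mathbf s),\qquad y_0=0.$$
Each remaining term of (2.4) acts on at most two slots. Remove the $\Lambda$'s from these slots by the second inequality in (4.6). Apply Lemma 4.2 and (4.3), with the other slots keeping their $\Lambda$'s. Then restore the missing $\Lambda$'s by the first inequality in (4.6). Since $\ell_iE_k=0$ and $\ell(F-\mu)=0$, part (b) of Lemma 4.2 gives
$$|||\ell_{k+1}V_{i,k+1}E_{k+1}|||\le C\Gamma x_{k+1},\qquad|||(L_{F-\mu})_iE_k|||\le C\Gamma e^{-\lambda t}x_k.$$
With $J=\{1,\dots,k\}$, estimate (4.3) gives
$$|||Q(F,F)_{(i)}E_{J^i}|||\le C\Gamma x_{k-1},\qquad|||W_{ir}(F_{(i)}F_{(r)}E_{J^{ir}})|||\le C\Gamma e^{-\lambda t}x_{k-2}.$$
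Part (a) gives
$$\sum_{i<r}|||W_{ir}E_k|||\le Ck\,y_k,\qquad\sum_{i\ne r}|||W_{ir}(F_{(i)}E_{J^i})|||\le Ck\,y_{k-1}.$$

It remains to estimate $y_k$. From $S/k\le1+(k^{-1}\sum|v_i|^2)^{1/2}$ we get $S^{2k}\le(Ck)^{2k}e^{b\sum|v_i|^2}$. Hölder's inequality in $(\mathbf s,v_1,\dots,v_k)$, (4.6) and Lemma 4.1 yield
$$y_k\le Ck\,|||E_k|||^{1-1/(2k)}\big(C^k\|E_k\|_{2b}\big)^{1/(2k)}\le Ck\,\Gamma\hat x_k.$$
Finally, $x_{k-1}\le R_1^{1/2}\hat x_{k-1}$ by (4.7). Summing the terms gives (4.8). ∎

### 4.3. Restarting the system

Comparing the process with the Boltzmann flow issued from its empirical measure is the point of view of [MM, He]. Here we need it at all orders $j\le N$, with a reference measure whose Gaussian moment is bounded deterministically.

**Proposition 4.5.** *There are $a'\le a$ and $M'\ge M$, depending only on $a,M$, such that the following holds for small $b$. Fix $\tau\ge0$, $\eta>0$ and $1\le j\le N$. Suppose that, for every $\gamma\ge1$, all data in $\mathcal D(a',M',\gamma)$ satisfy*
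$$\|E_k(\tau)\|_b\le\gamma\eta^k,\qquad1\le k\le j.$$
*Then all data in $\mathcal D(a,M,\Gamma)$ satisfy*
$$\|E_j(t)\|_b\le\Gamma C^j\big(\eta+e^{-\lambda\tau}+\sqrt{j/N}\big)^j,\qquad t\ge\tau.$$

*Proof.* Let $v_1,\dots,v_N$ be the velocities at time $t-\tau$, listed by decreasing modulus, with ties broken lexicographically. Put $a'=a_1/4$ and $m_i=e^{a'|v_i|^2}$.

*Step 1: the fast particles.* Let $U_n$ be the average of $\prod_{i\in K}m_i^2$ over the subsets $K$ of size $n$, with $U_0=1$, and set
$$\gamma=\max_{0\le n\le N}R^{-n}U_n\ge1.$$
By Jensen's inequality and Lemma 4.1, $\mathbb EU_n^2\le\Gamma R^n$. Hence
$$\mathbb E\gamma^2\le\Gamma\sum_{n\ge0}R^{-n}\le2\Gamma. \tag{4.9}$$

Let $q\ge0$ be the least integer such that $\sum_{i>q}m_i^2\le eRN$. If $q\ge1$, any sum of the $m_i^2$ omitting at most $q-1$ terms exceeds $eRN$. Summing successively over $q$ distinct indices gives $U_q\ge(eR)^q$. Thus
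$$q\le\log\gamma.$$
We also have $\prod_{i\le q}m_i^2\le\binom NqR^q\gamma$. When $\log\gamma\le N$, this gives
$$2a'\sum_{i\le q}|v_i|^2\le q\log\frac{eRN}q+\log\gamma\le C\sqrt{N\log\gamma}. \tag{4.10}$$

*Step 2: the conserved quantities.* Let $\phi(v)=(v,|v|^2)$ and $\xi=N^{-1}\sum_i\phi(v_i)-\langle F(0),\phi\rangle$. Since $\xi$ is conserved, its law can be computed at time zero.

Let $\chi$ be a component of $\phi-\langle F(0),\phi\rangle$. For small $|\zeta|$,
$$\langle F(0),e^{\zeta\chi}\rangle\le e^{C\zeta^2},\qquad|e^{\zeta\chi}-1|\le C|\zeta|e^{a|v|^2}.$$
Therefore, by (2.1) and $k^k\le e^kk!$,
$$\begin{aligned}\mathbb Ee^{\zeta\sum_i\chi(v_i)}&=\sum_k\binom Nk\langle F(0),e^{\zeta\chi}\rangle^{N-k}\big\langle E_k(0),(e^{\zeta\chi}-1)^{\otimes k}\big\rangle\\&\le\Gamma e^{CN\zeta^2}\sum_k\frac{(C|\zeta|\sqrt N)^k}{\sqrt{k!}}\le2\Gamma e^{C'N\zeta^2}.\end{aligned}$$
The last step uses $\sum_kz^k/\sqrt{k!}\le\sqrt2\,e^{z^2}$, a consequence of Cauchy–Schwarz. Chernoff's bound gives $\mathbb P(|\xi|>z)\le C\Gamma e^{-cNz^2}$ for $0\le z\le1$.

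For a constant $\delta\in(0,\frac12]$, fixed below in terms of $a,M$, put
$$\Omega=\{|\xi|\le\delta,\ \log\gamma\le\delta^2N\},\qquad Z=\sqrt N|\xi|+\sqrt{\log\gamma}.$$
By the tail bound and (4.9), $\mathbb P(Z>z,\Omega)\le C\Gamma e^{-cz^2}$ for all $z\ge0$. We obtain
$$\mathbb E[Z^{2j};\Omega]\le\Gamma(Cj)^j,\qquad\mathbb P(\Omega^c)\le C\Gamma e^{-cN}\le\Gamma(Cj/N)^j. \tag{4.11}$$

*Step 3: the new data.* Let $\tilde F^N$ be the symmetrization of $\delta_{(v_1,\dots,v_N)}$. On $\Omega$ we have $q\le N/4$, and we set
$$\tilde F=\frac1{N-q}\sum_{i>q}\delta_{v_i}.$$
Then $\|\tilde F\|_{2a'}\le4R$. By (4.10),
$$\big|\langle\tilde F-F(0),\phi\rangle\big|=\Big|\xi+\frac qN\langle\tilde F,\phi\rangle-\frac1N\sum_{i\le q}\phi(v_i)\Big|\le\frac{CZ}{\sqrt N}\le2C\delta. \tag{4.12}$$
Fix $\delta$ so small that this forces $\operatorname{Var}\tilde F\ge1/(2M)$.

We now bound the correlation errors $\tilde E_k$ of $(\tilde F^N,\tilde F)$. Work in the commutative Banach algebra of sequences of symmetric measures, with the symmetrized tensor product and the norm $\sum_k\|H_k\|_{a'}$. With $h_i=\delta_{v_i}-\tilde F$ and $z>0$,
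$$\sum_kz^k\binom Nk\tilde E_k=\prod_{i\le N}(1+zh_i),\qquad\|h_i\|_{a'}\le Cm_i.$$

Since $\sum_{i>q}h_i=0$, each factor with $i>q$ can be replaced by $(1+zh_i)e^{-zh_i}$. Taking absolute values of the Taylor coefficients of $(1+x)e^{-x}$ gives $2+(x-1)e^x$. This is at most $e^{x^2}$ for $x\ge0$, as one sees by comparing derivatives. So the product over $i>q$ has norm at most $\exp(Cz^2\sum_{i>q}m_i^2)\le e^{CNz^2}$.

For the other factors,
$$\prod_{i\le q}(1+Czm_i)^2\le2^q\prod_{i\le N}(1+C^2z^2m_i^2)=2^q\sum_n\binom Nn(Cz)^{2n}U_n\le\gamma^2e^{C'Nz^2}.$$
Choose $z=\sqrt{k/N}$ and use $\binom Nk\ge z^{-2k}$. We get $\|\tilde E_k\|_{a'}\le\gamma\,e^{Ck}(k/N)^{k/2}$. Thus, on $\Omega$,
$$(\tilde F^N,\tilde F)\in\mathcal D(a',M',\gamma)$$
for some $M'\ge2M$ depending only on $a,M$.

*Step 4: averaging.* Evolve the new data for a time $\tau$. By (4.12), the Maxwellians of $\tilde F$ and $F(0)$ differ by at most $CZ/\sqrt N$ in $\|\cdot\|_b$. Applying (4.3) to both solutions gives, on $\Omega$,
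$$\|\tilde F(\tau)-F(t)\|_b\le Ce^{-\lambda\tau}+CZ/\sqrt N.$$
By the Markov property and symmetry, $E_j(t)=\mathbb E[P^{\otimes j}\tilde F_j(\tau)]$, where $P=1-F(t)\ell$. On $\Omega$,
$$P^{\otimes j}\tilde F_j(\tau)=\sum_{K\subset J}\big(\tilde F(\tau)-F(t)\big)^{\otimes K}\tilde E_{J\setminus K}(\tau).$$
By hypothesis, its norm is at most $\gamma(\eta+Ce^{-\lambda\tau}+CZ/\sqrt N)^j$. Its expectation over $\Omega$ has the required bound by Cauchy–Schwarz, (4.9) and (4.11).

On $\Omega^c$ we use only that $P$ has norm at most $1+R$. That contribution is at most
$$(1+R)^j\,\|F_j(t)\|_{2b}^{1/2}\,\mathbb P(\Omega^c)^{1/2}\le\Gamma C^j(j/N)^{j/2}.\qquad∎$$

### 4.4. Conclusion of the proof

Each step below is proved for every $(a,M)$ and small $b$, so it also applies to $(a',M')$. Note that $\mathcal D(a,M,\Gamma)\subset\mathcal D(a',M',\Gamma)$. For barriers $B_k$ we set $B_{-1}=0$ and $B_0=1$, and define $\hat B_k$ in the same way as $\hat x_k$.

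*Step 1: the sharp power, with exponential growth.* Take $B_k=R_1^k\varepsilon_k^{k/2}$ with $\varepsilon_k=2e^{C_3t}k/N$. By (4.7), $x_k(0)<B_k(0)$. Up to a first contact at index $k$, we also have $k/N\le\varepsilon_k\le1$. Then
$$B_{k+1}\le eR_1B_k,\qquad\frac kN\max\{B_{k-2},\hat B_{k-1},\hat B_k\}\le B_k.$$
The bracket in (4.8) is at most $(eR_1+4)B_k$. With $C_3=2C_2(eR_1+4)$, the first contact argument gives
$$\|E_k(t)\|_b\le\Gamma\big(Ce^{C_3t}k/N\big)^{k/2}. \tag{4.13}$$

*Step 2: a small power, for all times.* Use (4.13) for the class $(a',M')$, with
$$\tau=\frac{\log(N/j)}{2C_3},\qquad\eta=C(j/N)^{1/4}.$$
Proposition 4.5 covers $t\ge\tau$, and (4.13) covers $t\le\tau$. Hence there are $D\ge1$ and $\theta\in(0,\frac14]$ such that
$$x_j(t)\le D^j(j/N)^{\theta j},\qquad t\ge0,\ 1\le j\le N. \tag{4.14}$$

*Step 3: the sharp power, on a long interval.* We claim that
$$x_j(t)\le C^j(j/N)^{j/2}\qquad\text{for }t\le c\,(N/j)^{\theta/2}. \tag{4.15}$$
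Let $\beta=\lceil1/\theta\rceil$ and $n=\beta j$. If $n>N$, the claim follows from (4.7). Otherwise put $z=\sqrt{j/N}$ and $\rho=z^\theta$, and take
$$B_k(t)=A(t)^k\,z^{\min(k,j)}\rho^{(k-j)_+},\qquad0\le k\le n,$$
where $A$ is increasing and $A(0)=2\beta(D+R_1)$.

By (4.7), $x_k(0)<B_k(0)$ for $1\le k\le n$. No contact can occur at $k=n$. Indeed $\rho^n\le z^j$, so (4.14) gives
$$x_n\le(\beta D)^n\rho^{2n}\le(\beta D)^nz^j\rho^{n-j}<B_n.$$
For $1\le k<n$ we have $k/N\le\beta z^2$ and $B_k\ge z^k$. It follows from the definition of the barriers that
$$B_{k+1}\le A\rho B_k,\qquad B_{k-2}\le z^{-2}B_k,\qquad\hat B_k\le z^{-1/2}B_k,\qquad\hat B_{k-1}\le z^{-3/2}B_k.$$
Since $z^{1/2}\le\rho$, up to a first contact the bracket in (4.8) is at most $3\beta(A\rho+e^{-\lambda s})B_k$. Contact is thus excluded as long as
$$\dot A/A\ge C_4(A\rho+e^{-\lambda t}),\qquad C_4=3\beta C_2.$$
Let $\bar A=A(0)e^{1+C_4/\lambda}$ and $T=(C_4\bar A\rho)^{-1}$. On $[0,T]$, the function
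$$A(t)=A(0)\exp\Big(\frac tT+\frac{C_4}\lambda(1-e^{-\lambda t})\Big)$$
is at most $\bar A$ and satisfies this inequality. So $x_j\le(\bar Az)^j$ on $[0,T]$, which is (4.15).

*Step 4: the sharp power, for all times.* Use (4.15) for the class $(a',M')$, with $\tau=c(N/j)^{\theta/2}$. This time is admissible for every order $k\le j$, so Proposition 4.5 applies with $\eta=C\sqrt{j/N}$. Since $e^{-\lambda\tau}\le C\sqrt{j/N}$, we obtain (2.2) for $t\ge\tau$. For $t\le\tau$ it is (4.15).

*Step 5: the first order.* For $j=1$, equation (2.4) reads
$$\partial_tE_1=\alpha_1LE_1+g,\qquad g=\alpha_1L_{F-\mu}E_1+\alpha_1\ell_2VE_2-\tfrac1NQ(F,F).$$
Each term of $g$ is $\ell_2V$ applied to a symmetric measure, so $\Pi g=0$ by the conservation laws. By (4.5), Lemma 4.2(b), (4.3) and (2.2) for $j=2$,
$$\|E_1(t)\|_b\le C\|E_1(0)\|_b+C\int_0^te^{-\lambda(t-s)/2}\Big(e^{-\lambda s}\|E_1(s)\|_b+\frac\Gamma N\Big)ds.$$
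Gronwall's lemma with the integrable coefficient $Ce^{-\lambda s}$ gives (2.3). ∎

## 5. Back to the examples

### 5.1. Stochastic models

The powers of $j$ and $N$ in Corollary 2.3, and at even orders in Theorems 2.1 and 2.2, cannot be improved.

**Proposition 5.1.** *Consider hard spheres, or the bounded kernel $\min(|v-v_*|,2)$ with uniform $\sigma$. Let $F(0)=\frac12(\delta_u+\delta_{-u})$ with $|u|=1$, and let $F^N(0)=F(0)^{\otimes N}$. For every $t>0$ there is $c_t>0$ such that, for $2\le j\le N$,*
$$\|E_j(t)\|\ge(c_tj/N)^{j/2}\quad(j\text{ even}),\qquad\|F_j(t)-F(t)^{\otimes j}\|\ge c_t\min\{1,j^2/N\}.$$

*Proof.* Call two slots *opposite* if $v_i=-v_r$ and neither velocity is an atom of $F(t)$. The event that slot $i$ has an opposite is null for any measure having $F(t)_{(i)}$ as a factor. Hence $E_j=F_j$ on the set where every slot has an opposite.

Fix a pairing of $J$. With probability $2^{-j/2}$, all partners start with velocities of sum zero. Require that during $[0,t]$ each pair collides once, and that the particles of $J$ have no other collision. Their speeds then remain $1$. Each prescribed collision has rate $2/N$. The total rate of collisions involving $J$ is at most $2j$, since $\sum_r|v_r|^2=N$. The whole event thus has probability at least $(t/N)^{j/2}e^{-2jt}$.

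On this event the partners end up opposite almost surely. Different pairings give disjoint events, and there are $(j-1)!!\ge(j/2e)^{j/2}$ pairings. This proves the first bound.

Let $X$ count the opposite pairs in $J$ at time $t$, and let $x=j^2/N$. The case of two particles gives $\mathbb EX\ge c_tx$. By the first paragraph and our upper bounds,
$$\mathbb EX^2\le C\big(j^2\|E_2\|+j^3\|E_3\|+j^4\|E_4\|\big)\le C_t(x+x^2).$$
So $\mathbb P(X>0)\ge(\mathbb EX)^2/\mathbb EX^2\ge c_t'\min\{1,x\}$. Under $F(t)^{\otimes j}$, however, $X=0$ almost surely. ∎

This datum is singular. We do not claim that $j^2/N$ is optimal for a fixed smooth datum.

For bounded kernels and bounded times, the rate $j^2/N$ in total variation is due to Graham and Méléard [GM] and is recovered in [PPS]. The extra gain at odd orders appears, for fixed $j$, in the expansion of Paul and Pulvirenti [PP]. The scale $\binom Nj^{-1/2}$, comparable to $(j/N)^{j/2}$ up to a factor $C^j$, is familiar from $L^2$ orthogonality arguments near equilibrium [BGS, DJ]. See [KJ] for a duality approach to the same expansion.

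For hard spheres, Sznitman [Sz] proved convergence without a rate. Wasserstein rates on bounded time intervals are given in [No, LXZ], and errors of order $1/N$ for smooth functionals of jump models on bounded intervals in [Ko]. The uniform-in-time results known to us are in Wasserstein-type distances. Mischler and Mouhot [MM] obtained a logarithmic rate. Heydecker [He] obtained $N^{\epsilon-1/3}$ for the empirical measure and a polynomial rate for the marginals. The latter work needs only polynomial moments. Under a Gaussian moment, Corollary 2.3 gives the optimal rate in total variation, and Theorem 2.2 controls all orders $j\le N$.

Uniform-in-time correlation estimates for other models include [LV], for cumulants in Kac's one-dimensional model, and [BD, Xi], for diffusions.

### 5.2. Quantum mean field

Let $K_0=-i[h,\cdot]$ and $V=-i[w,\cdot]$. Here $h$ is self-adjoint on $\mathfrak H$, and $w$ is bounded, self-adjoint and exchange-symmetric on $\mathfrak H^{\otimes2}$. Planck's constant is absorbed into $h$ and $w$.

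The rate $j^2/N$ was expected in [PPS] to be optimal. Proposition 5.1 confirms this for the Kac model. In the quantum model, by contrast, the rate is linear in $j$.

**Theorem 5.2.** *Let $F^N(0)=F(0)^{\otimes N}$, with $F(0)$ any density matrix. There is a numerical constant $C$ such that, for $t\ge0$ and $1\le j\le N$,*
$$\operatorname{Tr}\big|F_j(t)-F(t)^{\otimes j}\big|\le Ce^{C\|w\|t}\,\frac jN.$$

*Proof.* We first purify, as in [An, LW]. Write $F(0)$ as the partial trace of a pure state on $\mathfrak H\otimes\mathfrak H$, and let $h,w$ act trivially on the added factors. The partial trace intertwines both evolutions and contracts the trace norm. We may thus assume that $F(t)=p=|\varphi\rangle\langle\varphi|$. Following Pickl [Pi], put $q=1-p$.

Write $C_t$ for constants of the form $Ce^{C\|w\|t}$. Theorem 2.1 gives
$$\|E_1\|+\|E_2\|\le C_t/N,\qquad\|E_3\|\le C_t/N^2.$$
Let $d=\operatorname{Tr}(q_1q_2F_2)$ and $\bar w=\operatorname{Tr}_2(wp_2)$. Differentiating, in the interaction picture for $h$, gives
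$$\dot d=2i\alpha_2\operatorname{Tr}(XF_3)+\frac iN\operatorname{Tr}(YF_2),$$
where
$$X=[w_{13}-\bar w_1,q_1q_2],\qquad Y=[w_{12}-2\bar w_1-2\bar w_2,q_1q_2].$$
We have $p_lXp_l=0$ for $l=1,2,3$, and $p_lYp_l=0$ for $l=1,2$. So $F_3$ and $F_2$ can be replaced by $E_3$ and $E_2$. It follows that $|\dot d|\le\|w\|C_t/N^2$, and hence $d\le C_t/N^2$.

Let $\mathsf P_0,\mathsf P_1,\mathsf P_2$ project onto the subspaces of $\mathfrak H^{\otimes j}$ with zero, one, and at least two factors in the range of $q$. With $\Phi=\varphi^{\otimes j}$, the block decomposition relative to $\mathsf P_0=|\Phi\rangle\langle\Phi|$ gives
$$\|F_j-\mathsf P_0\|\le2\operatorname{Tr}((1-\mathsf P_0)F_j)+2\|\mathsf P_1F_j\Phi\|+2\|\mathsf P_2F_j\Phi\|.$$
Since $1-\mathsf P_0\le\sum_iq_i$, the trace is at most $j\|E_1\|$. Since $\mathsf P_2\le\sum_{i<r}q_iq_r$,
$$\|\mathsf P_2F_j\Phi\|\le\operatorname{Tr}(\mathsf P_2F_j)^{1/2}\le j\sqrt d.$$
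For a unit vector $u\perp\varphi$, let $T=|\varphi\rangle\langle u|$ act in slot $1$. Then
$$\langle u\otimes\varphi^{\otimes(j-1)},F_j\Phi\rangle=\operatorname{Tr}(TE_1)-\operatorname{Tr}\big(Tq_1(1-p_2\cdots p_j)F_j\big).$$
By Cauchy–Schwarz, its modulus is at most $\|E_1\|+\sqrt{jd}$. The $j$ components of $\mathsf P_1F_j\Phi$ are orthogonal, so $\|\mathsf P_1F_j\Phi\|\le\sqrt j\|E_1\|+j\sqrt d$. Altogether,
$$\|F_j-\mathsf P_0\|\le4j\big(\|E_1\|+\sqrt d\big)\le C_t\,j/N.\qquad∎$$

**Remark 5.3.** The rate $j/N$ is attained. Take $\mathfrak H=\mathbb C^2$, $h=0$, $w=\sigma^z\otimes\sigma^z$ and $\varphi=(1,1)/\sqrt2$, which is stationary for the Hartree flow. The entries of $F_j$ in the spin basis have modulus $2^{-j}|\cos(t\Delta/N)|^{N-j}$, where $\Delta=\sum_i(s_i-s_i')$. For independent uniform signs, $\mathbb E\Delta^2=2j$ and $\mathbb E\Delta^4\le12j^2$. Thus, for $t\le1$ and $j\le N/2$,
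$$\langle\Phi,F_j\Phi\rangle\le\mathbb Ee^{-t^2\Delta^2/(4N)}\le1-\frac{t^2j}{4N}.$$

For pure states and fixed $j$, the rate $1/N$ is proved in [CLS, MPP]. For mixed states, [PPS] gives $j^2/N$ and [LW] gives $\sqrt{j/N}$. Theorem 5.2 improves both of these bounds for bounded interactions, while [CLS, MPP, LW] also allow singular ones. The rate $j/N$ is the counterpart of the one found by Lacker [La] for diffusions.

## Appendix. Derivation of the correlation equations

The marginals satisfy
$$\partial_tF_j=K_0^jF_j+\frac1N\sum_{i<r\le j}V_{ir}F_j+\alpha_j\sum_{i\le j}\ell_{j+1}V_{i,j+1}F_{j+1}.$$
We differentiate $E_j=P^{\otimes j}F_j$. When $K_0$ is unbounded, this is done after conjugation by the free flow. For hard spheres it is justified by Lemma 4.1, whose proof does not use (2.4).

Since $\partial_tP+PK_0=K_0P-Q(F,F)\ell$, the free part and the derivatives of $P$ together contribute
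$$K_0^jE_j-\sum_iQ(F,F)_{(i)}E_{J^i}.$$
Writing $1=P+F\ell$ in slots $i$ and $r$ gives
$$P^{\otimes J^{ir}}F_j=E_j+F_{(i)}E_{J^i}+F_{(r)}E_{J^r}+F_{(i)}F_{(r)}E_{J^{ir}}.$$
As $P^{\otimes j}V_{ir}=W_{ir}P^{\otimes J^{ir}}$, this yields the second line of (2.4).

Finally, $P\ell_2V=\ell_2V$. The same expansion, in slots $i$ and $j+1$, gives
$$P^{\otimes j}\ell_{j+1}V_{i,j+1}F_{j+1}=\ell_{j+1}V_{i,j+1}E_{j+1}+(L_F)_iE_j+Q(F,F)_{(i)}E_{J^i}.$$
Adding the contributions and using $\alpha_j-1=-j/N$ proves (2.4).
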